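\documentclass[aps,prc,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage[breaklinks]{hyperref}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\hmu}{\hat\mu}

\begin{document}
\title{Hadronic and partonic charmonium equilibrium from a single QCD observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium $J/\psi$ yield at fixed charm number is usually computed with one model below the QCD crossover and another above it, and an effective charm quark mass $m_c$ is adjusted to make them agree. We derive one expression that holds on both sides. The number of correlated $c\bar c$ pairs, which in either model is the number of charmonia, equals the variance of a quark loop over gauge fields. For dilute charm it reduces to two susceptibilities at zero chemical potential, which fix $m_c$ without a spectral reconstruction. Positivity also gives an exact lower bound on the yield in terms of correlations with light quarks. At $T=156.5\,$MeV we estimate that it requires $m_c\geq1.51(3)\,$GeV, or $m_c\geq1.58(3)\,$GeV if the net interaction of two charm quarks is not repulsive.
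\end{abstract}

\maketitle

\section{Introduction}
Charmonium yields in heavy ion collisions at RHIC and the LHC reflect both dissociation in the quark-gluon plasma (QGP) \cite{MS86} and regeneration from charm quarks made in the initial hard scatterings. The Statistical Hadronization Model (SHM) distributes these quarks over thermal hadron states by means of a charm fugacity \cite{PBM00,SHMc}. Transport models use the same construction in the QGP as the equilibrium limit of their rate equations \cite{GRB04,RRTF}. Following Ref.~\cite{GRB04}, Bahavar, Uphoff and Greiner required the two pictures to give the same $J/\psi$ yield at equal entropy, and obtained an in-medium mass $m_c\simeq1550\,$MeV \cite{BUG}.

The yield depends on two densities, that of open charm and that of hidden charm. The first is now known from charm fluctuations in lattice QCD \cite{MPS16,Baz24,Kac25}. Fu, Wu and Rapp use such data to fix an effective mass, which is about $1.76\,$GeV at $T=170\,$MeV \cite{FWR26}. The second density is invisible in these fluctuations, because a $c\bar c$ pair has no net charm. It is still taken from vacuum masses \cite{SHMc}, a $T$-matrix calculation \cite{FWR26} or a potential model \cite{Pot25}. Lattice studies of charmonium peaks \cite{Lar26} give masses and widths, but no abundance. The closest first-principles quantity is the thermal Sommerfeld factor of Kim and Laine \cite{KL16}, which measures the density of heavy pairs at zero separation.

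In this letter we obtain the hidden charm density from QCD itself. Section~\ref{sec:shm} solves the matching of the two models in closed form and isolates the one ratio on which it depends. Section~\ref{sec:qcd} expresses this ratio through lattice observables, and Section~\ref{sec:bound} bounds it from below. In Section~\ref{sec:mass} we turn both results into statements about $m_c$. The baryochemical potential is zero throughout.

\section{Statistical hadronization at fixed charm number}
\label{sec:shm}
Both pictures treat the charm sector as an ideal Boltzmann mixture. A species of mass $m$ and degeneracy $d$ has the thermal density
\begin{equation}
n_0(m,d)=\frac{d\,m^2T}{2\pi^2}K_2(m/T),
\label{eq:n0}
\end{equation}
which decreases strictly with $m$. Let $n$ be the summed density of states with one charm quark, not counting antiparticles, and $n_h$ that of charmonia. In the hadronic picture $n$ is a sum $n_H$ over charmed hadrons. In the partonic picture $n=n_0(m_c,6)$. The $J/\psi$ yield, including feed-down, is a fraction of the number $N_h$ of charmonia. If both pictures use the same charmonium spectrum this fraction is the same, and it suffices to compare $N_h$.

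In a volume $V$ with exactly $k$ pairs, configurations with $j$ charmonia have the weight $(Vn_h)^j(Vn)^{2(k-j)}/[j!\,(k-j)!^2]$. Their probability is therefore \cite{Gor01,Kos05}
\begin{equation}
P_j\propto\frac{(v/V)^j}{j!\,(k-j)!^2},\qquad v\equiv\frac{n_h}{n^2}.
\label{eq:Pj}
\end{equation}
The mean $F_k$ of $j$ depends only on $x=v/V$. For $k\geq1$ it increases strictly, since $x\,\mathrm{d}F_k/\mathrm{d}x$ is the variance of $j$. Summing $jP_j=x(k-j+1)^2P_{j-1}$ shows that $F_k$ is $x$ times the mean of $(k-j)^2$. With $k^2-2kj\leq(k-j)^2\leq k^2$ this gives
\begin{equation}
\frac{k^2x}{1+2kx}\leq F_k\leq k^2x .
\label{eq:Fk}
\end{equation}

Monotonicity survives an average over any distribution of $k$. The two pictures thus agree if and only if they have the same $v/V$. At equal entropy the volumes are inversely proportional to the entropy densities $s_H$ and $s_Q$, and the matching condition becomes
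\begin{equation}
n_0(m_c,6)=n_H\sqrt{s_Q/s_H}.
\label{eq:match}
\end{equation}
The charm cross section, the multiplicity and all canonical effects drop out. The only property of the charm sector that enters the yield is the volume $v$, which we now compute in QCD.

\section{Charm fugacity in QCD}
\label{sec:qcd}
The SHM conserves the numbers of charm quarks and antiquarks separately. To realize this in QCD we add a flavour $c'$ with the same mass as $c$, and identify the antiquarks of the fireball with $\bar c'$. This removes $c\bar c$ annihilation, which the SHM also neglects. The conserved numbers are $C=N_c$ and $\bar C=-N_{c'}$, where $N_f$ is the net number of flavour $f$.

We work on a finite lattice with $m_u=m_d$. Let $\langle\cdot\rangle$ be the average over gauge fields at zero chemical potential. We need its weight to be non-negative and invariant under charge conjugation, as it is for staggered quarks. Virtual charm loops may be included or omitted. With $\hmu=\mu/T$, and $\Delta(\hmu)$ the charm determinant divided by its value at $\hmu=0$, the partition function is
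\begin{equation}
Z(\hmu,\hmu')=Z(0,0)\,\langle\Delta(\hmu)\Delta(\hmu')\rangle .
\label{eq:Z}
\end{equation}
The determinant of every flavour has two standard properties:
\begin{equation}
\Delta(\hmu)^*=\Delta(-\hmu^*),\qquad
\Delta(\hmu)\xrightarrow{\,U\to U^*\,}\Delta(-\hmu).
\label{eq:sym}
\end{equation}
The first follows from $\gamma_5$-hermiticity, the second from charge conjugation of the links $U$.

A charm fugacity $g$ corresponds to $\hmu=-\hmu'=\ln g$. The product in Eq.~(\ref{eq:Z}) is then $|\Delta(\ln g)|^2\geq0$, as for an isospin chemical potential \cite{SS01}. We write $\langle\cdot\rangle_g$ for the average including this factor, and define the quark loop
\begin{equation}
Y=\partial_{\hmu}\ln\Delta\big|_{\hmu=\ln g}.
\end{equation}
By Eq.~(\ref{eq:sym}), the derivative at $-\ln g$ is $-Y^*$. Charge conjugation maps $Y$ to $Y^*$, so $\langle Y\rangle_g$ is real. It is the mean number $N$ of charm quarks.

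In a grand-canonical ideal mixture each species has an independent Poisson distribution. The covariance of the quark and antiquark numbers then counts the states that contain both. We therefore define $N_h=\Cov(C,\bar C)=-\partial_{\hmu}\partial_{\hmu'}\ln Z$, which makes sense with or without quasiparticles. Charmed baryons are counted in the same way by baryon-charm correlations \cite{Baz24}. The two derivatives act on different determinants, so there is no contact term, and
\begin{equation}
N_h=\langle|Y|^2\rangle_g-\langle Y\rangle_g^2 .
\label{eq:var}
\end{equation}
The hidden charm yield is the variance of $Y$. This identity is exact on either side of the crossover.\\

To connect it with Section~\ref{sec:shm} we sort the quark loops by their winding number around the time direction \cite{DG08}:
\begin{equation}
\ln\Delta=\sum_{j\geq1}\left[w_j\,(e^{j\hmu}-1)+w_j^*\,(e^{-j\hmu}-1)\right].
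\label{eq:wind}
\end{equation}
For the standard staggered operator $D$, with lattice spacing $a$ and bare mass $m$, convergence is elementary. The Hermitian part of $D$ is at least $m-|\sinh(a\RE\mu)|/a$. In the strip where this is positive, $\mathrm{Tr}\ln D$ is analytic for every gauge field. It is also periodic, because the shift $\mu\to\mu+2\pi iT$ is a unitary transformation of $D$. Equation~(\ref{eq:wind}) is its Fourier series, with $w_{-j}=w_j^*$ by Eq.~(\ref{eq:sym}). For $g\simeq30$ \cite{SHMc} one has $\mu\simeq0.53\,$GeV, which lies inside the strip.

Each winding carries a heavy quark through the Euclidean time $1/T$ and costs a Boltzmann factor $\epsilon\sim e^{-m_c/T}$. We insert Eq.~(\ref{eq:wind}) into Eq.~(\ref{eq:Z}), expand $\ln Z$ in cumulants and keep up to two windings. Up to a constant,
\begin{align}
\frac{\ln Z}{2V}={}&n\,(\cosh\hmu+\cosh\hmu')+n_h\cosh(\hmu-\hmu')\nonumber\\
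&+n_{cc}\cosh(\hmu+\hmu')\nonumber\\
&+n_2\,(\cosh2\hmu+\cosh2\hmu')+O(\epsilon^3).
\label{eq:vir}
\end{align}
The first cumulant gives $n$. The covariance of $\ln\Delta(\hmu)$ and $\ln\Delta(\hmu')$ gives the mixed terms. With $w\equiv w_1$, and up to relative corrections of order $\epsilon$,
\begin{align}
Vn&=\langle w\rangle,\nonumber\\
Vn_h&=\langle|w|^2\rangle-\langle w\rangle^2,\label{eq:coef}\\
Vn_{cc}&=\langle w^2\rangle-\langle w\rangle^2.\nonumber
\end{align}
The coefficient $n_2$, which contains $w_2$ and the Pauli correction, is not needed.

An ideal mixture has a partition function of exactly the form (\ref{eq:vir}), with $n$ and $n_h$ as in Section~\ref{sec:shm} and $n_{cc}$ the density of $cc'$ states. In QCD, $n_h$ and $n_{cc}$ are second virial coefficients. They include scattering states along with bound states \cite{BU37,DMB69}. To leading order Eq.~(\ref{eq:vir}) gives
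\begin{align}
N&=Vn\,(g-g^{-1}),\nonumber\\
N_h&=V\left[(g^2+g^{-2})\,n_h-2n_{cc}\right].
\end{align}
For $g\gg1$ this is $N_h=N^2v/V$, in agreement with Eq.~(\ref{eq:Fk}). The parameter $x=v/V$ of Section~\ref{sec:shm} is thus the squared relative fluctuation of $w$.

Now let $\chi_{jl}^{ff'}$ be the derivative $\partial_{\hmu_f}^j\partial_{\hmu_{f'}}^l\ln Z/(VT^3)$ at zero chemical potential. Equation~(\ref{eq:vir}) gives
\begin{align}
T^3\chi_2^c&=2n,\nonumber\\
T^3\chi_{11}^{cc'}&=2(n_{cc}-n_h),\label{eq:chis}\\
T^3\chi_{22}^{cc'}&=2(n_{cc}+n_h),\nonumber
\end{align}
and therefore
\begin{equation}
n_h=\frac{T^3}{4}\left(\chi_{22}^{cc'}-\chi_{11}^{cc'}\right),\qquad
v=\frac{\chi_{22}^{cc'}-\chi_{11}^{cc'}}{T^3\,(\chi_2^c)^2}.
\label{eq:main}
\end{equation}
This replaces both the hadronic and the partonic formula. It requires no new gauge ensembles. With $D_j=\partial_{\hmu}^j\ln\Delta|_0$ one has $VT^3\chi_{11}^{cc'}=\langle D_1^2\rangle$ and $VT^3\chi_{22}^{cc'}=\Var D_2+O(\epsilon^3)$. Both traces are already evaluated in calculations of $\chi_2^c$ and $\chi_4^c$.

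The only approximation in Eq.~(\ref{eq:main}) is the neglect of clusters of three or more heavy quarks. Their expected relative size is $gnv$. For the values in Section~\ref{sec:mass} this is $10^{-2}$ at $g=30$ and below $10^{-3}$ at $g=1$.

Two limits provide checks. For free quarks $w$ does not fluctuate and $n_h=0$. For static quarks $w$ is proportional to the spatial integral of the Polyakov loop. Equation~(\ref{eq:coef}) then becomes the classical virial integral $v=\int\mathrm{d}^3r\,(e^{-F(r)/T}-1)$, where $F$ is the quark-antiquark free energy \cite{McS81}, set to zero at infinity.

\section{Lower bound on the hidden charm yield}
\label{sec:bound}
A variance is bounded from below by the correlation with any other variable, and the light quarks supply one that has been measured. By Eq.~(\ref{eq:sym}), the first derivative of the logarithm of the $u$ determinant at zero chemical potential is $iy$ with real $y$. The same $y$ belongs to the $d$ quark, and it is odd under charge conjugation. Hence $\langle y\rangle_g=\langle y\RE Y\rangle_g=0$, and
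\begin{align}
\Cov(N_u,N_d)&=-\langle y^2\rangle_g,\nonumber\\
\Cov(N_u,C)&=i\langle yY\rangle_g=-\langle y\IM Y\rangle_g .
\end{align}
Equation~(\ref{eq:var}) reads $N_h=\Var_g(\RE Y)+\langle(\IM Y)^2\rangle_g$. The Cauchy-Schwarz inequality for $y$ and $\IM Y$ gives
\begin{equation}
N_h\geq\frac{\Cov(N_u,C)^2}{|\Cov(N_u,N_d)|}.
\label{eq:exact}
\end{equation}
This bound is exact at any temperature, volume and fugacity for which Eq.~(\ref{eq:Z}) is defined. It does not assume that charm is dilute.

At $g=1$ it becomes a relation among susceptibilities,
\begin{equation}
\chi_{11}^{ud}\,\chi_{11}^{cc'}\geq(\chi_{11}^{uc})^2,
\label{eq:cs}
\end{equation}
in which both factors on the left are non-positive. Equality holds if the charm mass is set equal to the light mass, so the constant cannot be improved for general masses. The method is that of QCD inequalities \cite{NL02}, and the sign of $\chi_{11}^{ud}$ also follows from Cohen's inequality for free energies \cite{Coh03}. As $T\to0$ the three susceptibilities are dominated by the $\pi$, $\eta_c$ and $D$ mesons. Equation~(\ref{eq:cs}) then reduces to the known relation $2m_D\geq m_\pi+m_{\eta_c}$ \cite{NL02}.

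Let $q=\chi_{11}^{uc}/\chi_2^c$, the mean excess of $u$ quarks that accompanies a charm quark. Inserting Eq.~(\ref{eq:chis}) into Eq.~(\ref{eq:cs}) yields
\begin{equation}
n_h-n_{cc}\geq v_0\,n^2,\qquad v_0\equiv\frac{2q^2}{T^3|\chi_{11}^{ud}|}.
\label{eq:v0}
\end{equation}
Equation~(\ref{eq:coef}) also gives $n_h+n_{cc}=2\Var(\RE w)/V\geq0$. Combining the two,
\begin{equation}
v\geq\tfrac12v_0\ \ \text{always},\qquad v\geq v_0\ \ \text{if }n_{cc}\geq0 .
\label{eq:vbound}
\end{equation}
The condition $n_{cc}\geq0$ says that two charm quarks do not repel on average. It holds in both pictures of Section~\ref{sec:shm}, but we have not proved it in QCD.

The lattice finds charm correlated with light quarks above the crossover as well \cite{MPS16}. Wherever $q\neq0$, the hidden charm density cannot vanish, whether or not sharp charmonium peaks exist.

The strange quark loop can be added as a second variable. Let $s'$ be a valence copy of $s$ and $q_s=\chi_{11}^{sc}/\chi_2^c$. Projecting $\IM Y$ on $y$, and on the part of the strange loop orthogonal to $y$, increases $v_0$ by
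\begin{equation}
\frac{2}{T^3}\,\frac{\left(q_s-q\,\chi_{11}^{us}/\chi_{11}^{ud}\right)^2}{|\chi_{11}^{ss'}|-(\chi_{11}^{us})^2/|\chi_{11}^{ud}|}.
\label{eq:strange}
\end{equation}
Here $\chi_{11}^{ss'}$ is the disconnected part of $\chi_2^s$. We have no value for it and omit this term below.

\section{Comparison of yields and limits for $\boldsymbol{m_c}$}
\label{sec:mass}
We evaluate the results at $T_{pc}=156.5\,$MeV, where $T^3=0.499\,\mathrm{fm}^{-3}$, starting with the two models.

With vacuum masses \cite{PDG}, Eq.~(\ref{eq:n0}) gives $2.34\times10^{-8}\,\mathrm{fm}^{-3}$ for the $J/\psi$. Relative to this, the $\eta_c$ contributes $0.65$, the $1P$ states $0.32$ and the $2S$ states $0.04$. The sum is $n_h^{\rm vac}=4.7\times10^{-8}\,\mathrm{fm}^{-3}$.

The values $N=12.95$, $g=29.6$ and $V=4997\,\mathrm{fm}^3$ of Ref.~\cite{SHMc} correspond to $0.88\times10^{-4}\,\mathrm{fm}^{-3}$ for the known charmed hadrons. These make up $79\%$ of the quark model hadron gas that agrees with the lattice at $T_{pc}$ \cite{Kac25,SKP25}. Thus $n_H=1.1\times10^{-4}\,\mathrm{fm}^{-3}$, and the SHM has $v=3.8\,\mathrm{fm}^3$.

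Equation~(\ref{eq:match}) gives $m_c=1.68\,$GeV for the volume ratio $s_Q/s_H=2.5$ of Ref.~\cite{BUG}. It gives $1.76\,$GeV for $s_Q=s_H$, as appropriate for a crossover. Both values exceed $1550\,$MeV. Apart from its older hadron list, Ref.~\cite{BUG} includes canonical suppression only on the hadronic side. Its quark density, as printed, also has the prefactor $1/\pi^2$ in place of $6/(2\pi)^{3/2}$, which is smaller by a factor of $3.76$.\\

The hadronic model can now be replaced by QCD. We define $m_c$ as the mass for which the partonic formula, with vacuum charmonia, reproduces the QCD value of $N_h$ in the same volume. By Eq.~(\ref{eq:main}) it is the unique solution of
\begin{equation}
n_0(m_c,6)=\chi_2^c\left[\frac{T^3\,n_h^{\rm vac}}{\chi_{22}^{cc'}-\chi_{11}^{cc'}}\right]^{1/2}
=n\sqrt{\frac{n_h^{\rm vac}}{n_h}} .
\label{eq:mass}
\end{equation}
This holds at any temperature at which charm is dilute, and needs no collision data. A mass fitted to $\chi_2^c$ alone, as in Ref.~\cite{FWR26}, omits the square root. It gives the right yield only if the model used for $n_h$ is right.

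Until Eq.~(\ref{eq:main}) is measured, Eq.~(\ref{eq:vbound}) limits the solution. It needs two inputs. From $N_u=B+Q$, $N_d=2B-Q+S$ and the isospin relation $\chi_2^B=2\chi_{11}^{BQ}-\chi_{11}^{BS}$,
\begin{equation}
\chi_{11}^{ud}=5\chi_{11}^{BQ}-\chi_{11}^{BS}+\chi_{11}^{QS}-\chi_2^Q .
\end{equation}
The continuum results at $T_{pc}$ for the four cumulants, at aspect ratio four, are $0.0243$, $-0.066$, $0.106$ and $0.413$ \cite{Bol21}. They give $\chi_{11}^{ud}=-0.120(6)$, neglecting correlations among the errors, and so $v_0=33\,q^2\,\mathrm{fm}^3$. At $175\,$MeV the same data give $v_0=42\,q^2\,\mathrm{fm}^3$.

For the second input, $3B=N_u+N_d+N_s+N_c$ implies
\begin{equation}
q=\tfrac12\left(3b-q_s-1\right),
\end{equation}
where $b$ is the mean baryon number per charm quark. In the hadron gas of Ref.~\cite{Kac25} the ratio of charmed baryon to charmed meson pressure at $T_{pc}$ is $0.2843$, so $b=0.221$.

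We estimate $q_s$ from the ground-state multiplets, weighted with Eq.~(\ref{eq:n0}). They contain $0.218$ strange antiquarks per charmed meson and $0.362$ strange quarks per charmed baryon. Hence $q_s=0.362\,b-0.218\,(1-b)=-0.09$. Allowing $\pm0.03$ in $q_s$ for excited states and $\pm0.01$ in $b$, we obtain
\begin{equation}
q=-0.123\pm0.02,\qquad v_0=0.5\pm0.2\,\mathrm{fm}^3 .
\end{equation}
This value of $q$ is a hadron gas estimate with an assigned uncertainty. It should be replaced by the lattice ratio.

Since $n_0(m_c,6)^2=n_h^{\rm vac}/v$, Eq.~(\ref{eq:vbound}) requires $n_0(m_c,6)\leq4.3\times10^{-4}\,\mathrm{fm}^{-3}$ in general, and $3.05\times10^{-4}\,\mathrm{fm}^{-3}$ if $n_{cc}\geq0$. The limits are
\begin{equation}
m_c\geq
\begin{cases}
1.51(3)\,\mathrm{GeV}&\text{in general},\\
1.58(3)\,\mathrm{GeV}&\text{if }n_{cc}\geq0 .
\end{cases}
\label{eq:limit}
\end{equation}
They depend only logarithmically on the inputs. A $10\%$ change in $n_h^{\rm vac}$ or $\chi_{11}^{ud}$ moves them by $9\,$MeV. The mass of $1550\,$MeV lies at the edge of the allowed range, and the values from Eq.~(\ref{eq:match}) lie inside it.

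The bound also constrains models in which the charmonium mass changes. Suppose that $n$ is fixed by the lattice, so that the quark mass is $1.76\,$GeV, and that hidden charm consists of four $1S$ states of mass $M$. For $n_{cc}\geq0$ one needs $n_0(M,4)\geq v_0n^2=6.2\times10^{-9}\,\mathrm{fm}^{-3}$. This means $M\leq3.37(6)\,$GeV, or a binding energy of at least $0.15(6)\,$GeV.

\section{Conclusions and Outlook}
\label{sec:concl}
The hadronic and partonic equilibrium yields are two approximations to one QCD quantity, the variance in Eq.~(\ref{eq:var}). For dilute charm it is given by Eq.~(\ref{eq:main}), which puts the hidden charm density on the same footing as the open charm density. The effective mass then follows from Eq.~(\ref{eq:mass}), and positivity bounds it from below. To our knowledge, neither this expression for the hidden charm yield nor the bound on it has been given before.

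The result has three limitations. First, $n_h$ sums over all $c\bar c$ channels, including scattering states, so the share that ends up as $J/\psi$ still requires a model. Second, the bound is one-sided, and at $T_{pc}$ the value of $v_0$ is about one eighth of the SHM value of $v$. Third, the numbers in Eq.~(\ref{eq:limit}) rest on our estimate of $q$, although the inequalities do not.

A lattice evaluation of Eq.~(\ref{eq:main}) would turn the limit into a determination. The SHM predicts $(\chi_{22}^{cc'}-\chi_{11}^{cc'})/(\chi_2^c)^2\simeq1.9$ at $T_{pc}$. On a lattice of volume $(4/T)^3$ this corresponds to fluctuations of $w$ of about $17\%$. We have not assessed the stochastic noise of such a measurement. It would test the charmonium sector of the SHM directly and, above $T_{pc}$, provide the equilibrium limit that transport calculations currently take from models.

\end{document}
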